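\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Th}{\Theta}
\newcommand{\ti}{\tilde}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ex}{\mathbf e}
\newcommand{\gS}{\mathscr S}
\newcommand{\gB}{\mathscr B}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\nt}{^{\mathrm{nt}}}
\newcommand{\ov}{\overline}

\title{Resurgence and Partial Theta Series of Arbitrary Degree}
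\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Li, Sauzin and Sun described the resurgence, median summation and quantum modularity of partial theta series with periodic coefficients. We treat the series $\Th(\tau)=\sum_{n\ge1}a_n e^{2\pi iP(n)\tau}$ for a real polynomial $P$ of any degree $d\ge2$. For arbitrary coefficients of at most exponential growth, $\Th$ is resurgent if and only if $\sum a_ne^{-nv}$ is endlessly continuable. For $a_n=n^\nu f(n)$, with $\nu\in\C$ and $f$ periodic, the asymptotic series has $d$ Borel sums on the upper half-plane, and its Stokes data are given by the Discrete Fourier Transform of~$f$. Up to an elementary term, $\Th$ is the alternating sum of these Borel sums when $d$ is odd. When $d$ is even, we determine exactly when it is a linear combination of them. Quantum modularity, on the other hand, fails in every degree $d\ge3$, both for the holomorphic function and for its values at the rationals.
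\end{abstract}

\maketitle

Let $P$ be a real polynomial of degree $d\ge2$ with leading coefficient $\kappa>0$. This paper is about the boundary behaviour of
\begin{equation}\label{eqdef}
\tau\in\HH=\{\IM\tau>0\}\ \mapsto\ \Th(\tau)=\sum_{n\ge1}a_n\,e^{2\pi iP(n)\tau}.
\end{equation}
Han, Li, Sauzin and Sun \cite{HLSS} studied the case $P(x)=x^2/2M$, $a_n=n^\nu f(n)$, with $\nu\in\Z_{\ge0}$ and $f$ of period~$M$. Their main result writes $\Th$ as an elementary term, plus the median sum of a resurgent series, plus an exponentially small term that vanishes when $\nu$ and $f$ have opposite parities. The Stokes phenomenon of that series is given by the Discrete Fourier Transform of~$f$, and it yields quantum modularity in the sense of Zagier \cite{Zag}; see also \cite{GO}. Later work concerns Habiro elements \cite{CFGOW}, Eichler integrals of cusp forms \cite{MR,CCFR} and false theta functions of higher rank \cite{Mur}. All of it stays within a modular setting.

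We remove the restrictions on $P$, on $\nu$ and, as far as resurgence is concerned, on the coefficients. Theorem~\ref{thmgen} is a necessary and sufficient condition for resurgence. Theorems~\ref{thmsum}, \ref{thmdual} and~\ref{thmalien} extend the summation formula, the transformation formula and the Bridge Equation of \cite{HLSS} to all $P$ and all $\nu\in\C$. Theorem~\ref{thmpar} lists all the cases in which a linear combination of Borel sums recovers the function. Theorems~\ref{thmhol} and~\ref{thmbd} show that quantum modularity is confined to degree~$2$.

For $d\ge3$, the closest earlier results that we know are the following. The expansion of the Euler--Jacobi series $\sum n^\nu e^{-tn^d}$, including exponentially small terms, is studied in \cite{KFGT,Par}. Radial limits for polynomial exponents are studied in \cite{Kur}. When $P$ is a monomial, our formal series comes from an equation of heat type, and the summability assertion of Theorem~\ref{thmsum} is close to \cite{LMS,MP}; the second paper computes Stokes jumps for initial data with finitely many poles.

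Throughout, we use the notation
\[
Q=P/\kappa=x^d-db\,x^{d-1}+\cdots,\qquad s=d-1,\qquad t=-2\pi i\kappa\tau=z^{-s},\qquad \ex(x)=e^{2\pi ix}.
\]
Thus $\Th=\sum a_ne^{-tQ(n)}$, the half-plane $\HH$ is $|\arg t|<\frac\pi2$, and $z>0$ when $t>0$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Arbitrary coefficients and their generating series}\label{secgen}

Let $\Sigma\subset\C$ be closed and discrete. A holomorphic germ is \emph{$\Sigma$-continuable} if it has analytic continuation along every path that avoids~$\Sigma$. We call it \emph{endlessly continuable} if this holds for some~$\Sigma$. This is the version of \'Ecalle's notion \cite{Eca} used in \cite[Ch.~6]{MS}.

Assume only that $|a_n|\le C^n$. Then $|\Th|\le Ce^{Cz}$ for $z\ge1$, so we can define
\[
F(v)=\sum_{n\ge1}a_ne^{-nv}\quad(\RE v\gg0),\qquad
\check\Th(\xi)=\int_1^\infty\Th\,e^{\xi z}\,\frac{\dd z}z\quad(\RE\xi\ll0).
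\]
Up to a constant factor, $\check\Th$ is the Borel transform of $\Th/z$ in the sense of majors. We say that $\Th$ is a \emph{resurgent function} of $z$ if $\check\Th$ is endlessly continuable. This does not presuppose an asymptotic expansion.

\begin{thm}\label{thmgen}
The function $\Th$ is resurgent if and only if $F$ is endlessly continuable. More precisely, if $F$ is $\Sigma$-continuable, then $\check\Th$ is $\Omega$-continuable, where $\Omega$ consists of $0$ and of the solutions $\xi$ of
\begin{equation}\label{eqdisc}
(-\xi/s)^s=(v/d)^d
\end{equation}
with $v\in\Sigma$. The same holds with the roles of $(F,v)$ and $(\check\Th,\xi)$ exchanged.
\end{thm}

\begin{proof}
A single term of \eqref{eqdef} contributes an entire function to $F$ and, by rotation of the integration ray, a $\{0\}$-continuable function to~$\check\Th$. We may therefore assume that $a_n=0$ for $n<n_0$, with $n_0$ large. Put
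\[
\mu_n=Q(n)^{1/d}>0,\qquad H(v)=\sum_{n\ge n_0} a_ne^{-\mu_nv},\qquad \phi(\xi)=\int_0^\infty\Th\,e^{\xi z}\,\frac{\dd z}z .
\]
Since $\Th$ is flat as $z\to0^+$, the difference $\phi-\check\Th$ is entire and $\phi$ decays faster than any power as $\RE\xi\to-\infty$.

\smallskip\noindent\emph{$F$ and $H$ continue along the same paths.}
The argument is of a type due to Cram\'er \cite{Cra}. We have $\mu_n=n+r(1/n)$ with $r$ holomorphic on a disc $|w|\le\eps$, and we take $n_0\ge2/\eps$. Write $e^{-vr(w)}=\sum_l\beta_l(v)w^l$. The $\beta_l$ are entire, $|\beta_l(v)|\le e^{C|v|}\eps^{-l}$, and
\[
H=\sum_{l\ge0}\beta_lF_l,\qquad F_l(v)=\sum a_nn^{-l}e^{-nv}.
\]
Now $F_l'=-F_{l-1}$, and $F_l=O(n_0^{-l})$ at a base point. If $F$ continues along a path of length less than $L$, repeated integration gives, near that path,
\[
|F_l|\le C\sum_{j\le l}n_0^{j-l}L^j/j!\le Ce^{n_0L}n_0^{-l}.
\]
Hence $H$ continues along it too. The converse is proved in the same way, because $n=\mu_n+r^*(1/\mu_n)$ with $r^*$ holomorphic at~$0$.

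\smallskip\noindent\emph{Two reciprocal formulas.}
For $v>0$, let $C_v$ be the curve
\[
y=(v\sin\varphi/\sin d\varphi)^{1/s}e^{i\varphi},\qquad |\varphi|<\pi/d,
\]
oriented upwards. Along it, $y^d-vy$ is real and at most $-s(v/d)^{d/s}$. For large positive $-\xi$ and $v$, we claim that
\begin{equation}\label{eqrecip}
\phi(\xi)=\int_0^\infty H\Big(y^s-\frac\xi y\Big)\frac{\dd y}y,\qquad
\int_v^{+\infty}\!H=\frac{sd}{2\pi i}\int_{C_v}\phi(y^d-vy)\,y^{d-2}\,\dd y .
\end{equation}
Everything converges absolutely, so it suffices to consider one term $\Th=e^{-t\mu^d}$, $H=e^{-\mu v}$. The first formula is the substitution $z=\mu/y$. For the second, insert the definition of $\phi$, exchange the integrals, put $x=zy$, and move the $x$-contour to the rays $\arg x=\pm\pi/d$. The integral over $C_v$ becomes
\[
\int x^{d-2}e^{-vx}\int_0^\infty t\,e^{-t(\mu^d-x^d)}\frac{\dd z}z\,\dd x
=\frac1s\int\frac{x^{d-2}e^{-vx}}{\mu^d-x^d}\,\dd x=\frac{2\pi i}{sd}\,\frac{e^{-\mu v}}\mu ,
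\]
by the residue at $x=\mu$. This proves \eqref{eqrecip}.

\smallskip\noindent\emph{Analytic continuation.}
Let $y(\xi,v)$ be the algebraic function defined by $y^d-vy=\xi$. Its discriminant locus is \eqref{eqdisc}. In each integral on the right of \eqref{eqrecip}, indent the contour at the critical point and take the argument of $H$, respectively $\phi$, as the new variable. The integrals become
\[
\int\frac{H(v)\,\dd v}{d\,y^s-v},\qquad \int\frac{y^{d-2}\phi(\xi)\,\dd\xi}{d\,y^s-v},
\]
along loops that start and end at $+\infty$, respectively $-\infty$. The kernels continue along every path of $\C^2$ that avoids \eqref{eqdisc}. At the ends of the loops they have polynomial growth, locally uniformly in the other variable.

Suppose that $H$ is $\Sigma$-continuable. Perturb the first loop so that it misses $\Sigma$, and let $\xi$ follow a path avoiding~$\Omega$. The $d$ solutions $v$ of \eqref{eqdisc} stay distinct and stay outside~$\Sigma$. So there is a compactly supported isotopy of $\C$ that follows these $d$ points and fixes $\Sigma$ pointwise. Transport the loop by this isotopy, continuing the integrand with it. The ends of the loop do not move, so the integrals converge, and by Cauchy's theorem they continue $\phi$ along the path.

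The same argument applied to the second integral, with the $s$ solutions $\xi$ of \eqref{eqdisc}, continues $\int_v^{+\infty}H$, and hence~$H$. This proves the converse.
\end{proof}

\subsubsection*{Examples}
Suppose that $(a_n)$ satisfies a linear recurrence with polynomial coefficients. Then $\sum a_nX^n$ satisfies a linear differential equation with finitely many singular points, so $\Th$ is resurgent for every~$P$. If $(a_n)$ is the indicator of the primes, then $F$ has a natural boundary and $\Th$ is resurgent for no~$P$.

\begin{rem}\label{remrat}
If $P\in\Q[x]$ and $\al\in\Q$, replacing $\tau$ by $\al+\tau$ multiplies $a_n$ by the periodic function $\ex(P(n)\al)$. This replaces $F$ by a finite linear combination of its translates. So resurgence at one rational point implies resurgence at all of them. Likewise, the results of Sections \ref{secsum}--\ref{secalien} apply at $\al$, with $f$ replaced by
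\[
f_\al(n)=f(n)\,\ex(P(n)\al).
\]
\end{rem}

\section{Periodic coefficients: a formal series with $d$ canonical sums}\label{secsum}

In the rest of the paper, $a_n=n^\nu f(n)$, where $\nu\in\C$ and $f\colon\Z\to\C$ is $M$-periodic and not identically zero. We write
\[
f(n)=\sum_{m\bmod M}c_m\,e^{u_mn},\qquad u_m=\frac{2\pi im}M .
\]
Thus $c_0$ is the mean value of $f$, and $\hat f(m)=M^{1/2}c_m$ is its Discrete Fourier Transform. Let $L(w,f)$ be the meromorphic continuation of $\sum_{n\ge1}f(n)n^{-w}$. Integrals that diverge at $0$, and values at a pole, are \emph{finite parts}: we replace $\nu$ by $\nu+\eps$, continue meromorphically in $\eps$, and take the constant term at $\eps=0$.

The kernels
\[
E_\pm(x)=\sum_{m\ge1}c_{\pm m}e^{\pm u_mx}\qquad(\pm\IM x>0)
\]
extend meromorphically to $\C$. Summing geometric series gives
\[
E_+(x)=\frac1{1-\ex(x)}\sum_{m=1}^Mc_me^{u_mx}=-c_0-E_-(x),
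\]
so $E_+$ has residue $-f(n)/2\pi i$ at $n\in\Z$. The residue theorem now gives a formula of Abel--Plana type, first for $\RE\nu>0$ and then for all $\nu$:
\begin{gather}\label{eqAP}
\Th=\Th_0+G_++G_-,\\
\Th_0=c_0\int_0^\infty x^\nu e^{-tQ(x)}\dd x,\qquad
G_\pm(t)=\int_0^{e^{\pm i\varphi}\infty}x^\nu e^{-tQ(x)}E_\pm(x)\,\dd x,\notag
\end{gather}
where $\varphi>0$ is small. The term $\Th_0$ is elementary. Rescaling $x$ by $t^{-1/d}$ shows that it is $t^{-(\nu+1)/d}$ times an entire function of $t^{1/d}$, plus a polynomial multiple of $\log t$ if $\nu\in\Z_{<0}$.

The integral $G_\pm$ converges when $|\arg t\pm d\varphi|<\frac\pi2$. Letting $\varphi$ vary in $(0,\pi)$, we continue it to the sector
\begin{equation}\label{eqsect}
-d\pi-\tfrac\pi2<\pm\arg t<\tfrac\pi2 .
\end{equation}
In that sector it has the $s$-Gevrey asymptotic expansion
\[
\ti G_\pm=\sum_{k\ge0}\frac{(-t)^k}{k!}\int_0^{\pm i\infty}x^\nu Q(x)^kE_\pm(x)\,\dd x .
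\]
Indeed, the part $|x|\le1$ of the integral is entire in~$t$. On the rest of the ray, $\RE(tQ(x))$ is bounded below for $|t|\le1$ and $|\arg t\pm d\varphi|\le\frac\pi2-\delta$. So Taylor's formula bounds the remainder of order $N$ by
\begin{equation}\label{eqGev}
\frac{C^{N+1}|t|^N}{N!}\int_1^\infty r^{dN+|\nu|}e^{-cr}\dd r\le C'^{\,N+1}N!^s|t|^N .
\end{equation}

Hurwitz's formula says that, for $\RE w>0$,
\begin{equation}\label{eqHur}
L(-w,f)=\Gamma(w+1)\sum_{m\ne0}c_m(-u_m)^{-w-1}=\sum_\pm\int_0^{\pm i\infty}x^wE_\pm(x)\,\dd x .
\end{equation}
Writing $Q^k=\sum_jQ_{k,j}x^j$ and continuing in $\nu$, we obtain
\[
\ti\Th:=\ti G_++\ti G_-=\sum_{k\ge0}\frac{(-t)^k}{k!}\sum_jQ_{k,j}\,L(-\nu-j,f).
\]

We use Watson's theorem in the following form \cite{Bal}. If a holomorphic function has $s$-Gevrey expansion $\ti\psi$ in a sector of opening greater than $s\pi$ bisected by $\arg t=\theta$, then $\ti\psi$ is Borel summable (with respect to $z$) in that direction, and the function is its sum. In particular, the function vanishes if $\ti\psi=0$. Put
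\[
\theta_j=(j-\tfrac d2)\pi\qquad(j\in\Z),
\]
and let $\gS_j$ denote Borel summation in the directions $\theta_j<\theta<\theta_{j+1}$. By \eqref{eqsect}, $G_+$ is the sum of $\ti G_+$ for $\theta_{-1}<\theta<\theta_1$, and $G_-$ is the sum of $\ti G_-$ for $\theta_{d-1}<\theta<\theta_{d+1}$. The series involve only integral powers of $t$, so for all $l\in\Z$
\begin{equation}\label{eqsums}
\gS_{2l-1}\ti G_+=\gS_{2l}\ti G_+=G_+(e^{-2\pi il}t),\qquad
\gS_{d-1+2l}\ti G_-=\gS_{d+2l}\ti G_-=G_-(e^{-2\pi il}t).
\end{equation}
The sum $\gS_j\ti\Th$ is asymptotic to $\ti\Th$ in the sector $(j+1-d)\pi<\arg\tau<(j+1)\pi$. This sector contains $\HH$ exactly when $0\le j\le d-1$.

\begin{thm}\label{thmsum}
The series $\ti\Th$ is Borel summable in every direction other than the $\theta_j$. It is the $(d-1)$-Gevrey asymptotic expansion of $\Th-\Th_0$ as $\tau\to0$ non-tangentially. If $d$ is odd, then for all $P$, $\nu$ and $f$,
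\begin{equation}\label{eqodd}
\boxed{\ \Th=\Th_0+\big(\gS_0-\gS_1+\gS_2-\dots+\gS_{d-1}\big)\ti\Th\ }
\end{equation}
on $\HH$. If $d$ is even, then
\begin{equation}\label{eqeven}
\Th=\Th_0+\tfrac12(\gS_0+\gS_{d-1})\ti\Th+\tfrac12(\gS_0-\gS_{d-1})(\ti G_+-\ti G_-),
\end{equation}
and the last term is $O(e^{-c|z|})$ as $\tau\to0$ in any closed subsector of $\HH$.
\end{thm}

\begin{proof}
By \eqref{eqAP} and \eqref{eqsums},
\begin{equation}\label{eqkey}
\Th-\Th_0=\gS_0\ti G_++\gS_{d-1}\ti G_- .
\end{equation}
This gives the expansion and \eqref{eqeven}. The last term of \eqref{eqeven} has zero $s$-Gevrey expansion, whence the bound. If $d$ is odd, \eqref{eqsums} shows that the alternating sum sends $\ti G_+$ to $\gS_0\ti G_+$ and $\ti G_-$ to $\gS_{d-1}\ti G_-$, the other terms cancelling in pairs.
\end{proof}

For $P=x^2/2M$ and $\nu\in\Z_{\ge0}$, formula \eqref{eqeven} is the three-term decomposition of \cite[Theorem~2]{HLSS}.

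\section{Stokes phenomena and the Discrete Fourier Transform}\label{secStokes}

Let $h=\lfloor d/2\rfloor$. Let $\Gamma_+$ be the broken line from $i+e^{2\pi ih/d}\infty$ through $i$ to $i+\infty$, and let $\Gamma_-$ be its complex conjugate. On $\HH$ we define the \emph{dual series}
\[
\Th^\vee_\pm=M^{-1/2}\sum_{m\ge1}\hat f(\pm m)\int_{\Gamma_\pm}x^\nu e^{-tQ(x)\pm u_mx}\,\dd x .
\]
They converge absolutely, because $\pm\IM x\ge1$ on $\Gamma_\pm$.

\begin{thm}\label{thmdual}
On $\HH$ we have
\[
\Th-\Th_0-\Th_-^\vee=\gS_0\ti\Th,\qquad \Th-\Th_0-\Th^\vee_+=\gS_{d-1}\ti\Th .
\]
These two functions therefore extend analytically to $(1-d)\pi<\arg\tau<\pi$ and to $0<\arg\tau<d\pi$ respectively.
\end{thm}

\begin{proof}
By \eqref{eqkey} and \eqref{eqsums}, $\Th-\Th_0-\gS_{d-1}\ti\Th=G_+(t)-G_+(e^{-2\pi ih}t)$. The two terms have the same integrand, and their rays have directions close to $0$ and to $2\pi h/d$. Join the rays, deform them to $\Gamma_+$ and expand $E_+$. The other identity is symmetric.
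\end{proof}

This is an exact form of van der Corput's transformation of exponential sums. For $P=x^2/2M$ and $\nu=0$, the integrals are Gaussian:
\[
\Th^\vee_\pm=(\tau/i)^{-1/2}\sum_{m\ge1}\hat f(\pm m)\,e^{-i\pi m^2/M\tau}.
\]
One recovers the regularity of the modular obstruction in \cite[Theorem~4]{HLSS}.

We also need the individual jumps
\[
D_j^\pm=(\gS_{j-1}-\gS_j)\ti G_\pm .
\]
Call the sign $+$ \emph{active at $j$} if $j$ is odd, and the sign $-$ active at $j$ if $j-d$ is odd. Equivalently, $t(\pm i)^d<0$ on the ray $\arg t=\theta_j$. By \eqref{eqsums}, $D_j^\pm=0$ for an inactive sign. For an active sign and $\arg t=\theta_j$, joining two rays as above gives
\begin{equation}\label{eqjump}
D_j^\pm=\sum_{m\ge1}c_{\pm m}A_{\pm m},\qquad A_{\pm m}=\int_{\mathcal C_\pm}x^\nu e^{-tQ(x)\pm u_mx}\,\dd x .
\end{equation}
Here $\mathcal C_\pm$ is the curve $\pm i|z|\,C_v$ with reversed orientation, for any $v>0$, and $C_v$ is the curve of Section~\ref{secgen}.

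With $x=\pm i|z|y$, the exponent is $|z|(y^d-|u_m|y)$ plus a polynomial in $y$ and $1/|z|$ of degree at most $s$ in~$y$. For $v=|u_m|$, the curve $C_v$ is the path of steepest descent. Laplace's method thus gives a complete asymptotic expansion $A_{\pm m}\sim e^{-\rho_m|z|}\ti A_{\pm m}$, with
\begin{gather}\label{eqsaddle}
\ti A_{\pm m}=\pm\, e^{\pm(i\pi\nu/2+bu_m)}\Big(\frac M{sm}\Big)^{1/2}r_m^{\nu+1/2}\,\big(1+O(1/z)\big),\\
\rho_m=s\,(|u_m|/d)^{d/s},\qquad r_m=(|u_m|/d)^{1/s}|z| .\notag
\end{gather}
Taking instead the fixed curve $C_1$, on which $\RE y\ge c$, we get
\begin{equation}\label{eqtail}
\sum_{m>N}|A_{\pm m}|\le e^{(C-cN)|z|}\qquad(|z|\ge1).
\end{equation}
The first non-zero term of \eqref{eqjump} therefore dominates the sum of the others. In particular, $D_j^\pm\neq0$ for every active sign.

\section{What remains of parity}

We call $(P,\nu,f)$ \emph{symmetric} if
\[
Q(2b-x)=Q(x),\qquad 2b\in\Z,\qquad \nu b=0,\qquad f(2b-n)=\varrho f(n)\ \text{ with }\varrho=\pm1 .
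\]
This forces $d$ to be even. We then put $\sigma=-\varrho\, e^{-i\pi\nu}$.

\begin{lem}\label{lempar}
Let $d$ be even, $j$ odd and $(\la_+,\la_-)\in\C^2\setminus\{0\}$. Then $\la_+D_j^++\la_-D_j^-=0$ if and only if $(P,\nu,f)$ is symmetric and $\la_++\sigma\la_-=0$.
\end{lem}

\begin{proof}
The substitution $x\mapsto2b-x$ gives
\[
A_{-m}=-e^{-i\pi\nu-2bu_m}\int_{\mathcal C_+}x^\nu e^{-tQ(x)+u_mx}\,\Xi\,\dd x,\qquad
\Xi=\Big(1-\frac{2b}x\Big)^{\nu}e^{t(Q(x)-Q(2b-x))}.
\]
The polynomial $Q(x)-Q(2b-x)$ is odd in $x-b$ and has degree at most $d-3$. We have $\Xi\equiv1$ exactly when this polynomial vanishes and $\nu b=0$.

Otherwise, for $x=i|z|y$, we have $\Xi=1+\beta y^a|z|^{-k}+O(|z|^{-k-1})$ with $\beta\ne0$. Here $(a,k)=(-1,1)$ if $\nu b\neq0$; if $\nu b=0$, then $a$ is the degree of the polynomial and $k=s-a$. The saddle point is not at $y=0$, so Laplace's method shows that $A_{-m}/A_m$ is a non-zero constant times $1+\beta'|z|^{-k}+\cdots$, with $\beta'\ne0$. In this case $\ti A_m$ and $\ti A_{-m}$ are linearly independent.

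In either case, $\la_+c_mA_m+\la_-c_{-m}A_{-m}$ is identically zero or has a non-zero expansion. By \eqref{eqsaddle} and \eqref{eqtail}, the sum over $m\ge1$ vanishes if and only if every term does. Since $f\neq0$, this is equivalent to
\[
\Xi\equiv1\qquad\text{and}\qquad \la_+c_m=\la_-e^{-i\pi\nu}e^{-2bu_m}c_{-m}\quad\text{for all }m\ge1 .
\]
These equations force $\la_+\la_-\neq0$. Comparing $m$ with $m+M$, they also force $2b\in\Z$. The numbers $e^{-2bu_m}c_{-m}$ are then the Fourier coefficients of $f(2b-\cdot\,)$. Reflection is an involution, so the equations say exactly that $f(2b-\cdot\,)=\varrho f$ with $\varrho=\pm1$ and $\la_+=\varrho e^{-i\pi\nu}\la_-$.
\end{proof}

\begin{thm}\label{thmpar}
\begin{enumerate}
\item The series $\ti\Th$ converges if and only if $(P,\nu,f)$ is symmetric with $\sigma=-1$.
\item Let $d$ be even. Then $\Th-\Th_0$ is a linear combination of $\gS_0\ti\Th,\dots,\gS_{d-1}\ti\Th$ with constant coefficients if and only if $(P,\nu,f)$ is symmetric with $\sigma\ne-1$. In that case
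\begin{equation}\label{eqsym}
\boxed{\ \Th=\Th_0+\frac{\gS_0+\sigma\,\gS_{d-1}}{1+\sigma}\,\ti\Th\ }
\end{equation}
\item If $d\ge3$, then $\Th-\Th_0$ is neither one of these $d$ sums nor the average of two consecutive ones.
\end{enumerate}
\end{thm}

\begin{proof}
A combination of $\ti G_+$ and $\ti G_-$ converges if and only if all its jumps vanish, since its sums then glue to a bounded function on a punctured disc. For odd $d$, exactly one sign is active at each $j$, so $\ti\Th$ diverges. For even $d$, (1) is Lemma~\ref{lempar} with $\la_\pm=1$. In the symmetric case the lemma also shows that $\ti G_--\sigma\ti G_+$ converges, and \eqref{eqsym} follows from \eqref{eqkey}.

Now suppose that $\Th-\Th_0=\sum_{j=0}^{d-1}w_j\gS_j\ti\Th$, with $d$ of either parity. We may assume $\sum w_j=1$: this is forced if $\ti\Th\neq0$, and the weights are arbitrary otherwise. With $W_j=w_0+\dots+w_{j-1}$, formula \eqref{eqkey} gives
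\[
\sum_{j=1}^{d-1}H_j=0\ \text{ on }\HH,\qquad H_j=(1-W_j)D_j^+-W_jD_j^- .
\]
The function $H_j$ has zero $s$-Gevrey expansion in the sector $(j+1-d)\pi<\arg\tau<j\pi$, of opening $s\pi$. If $H_1=\dots=H_{j-1}=0$, the relation $H_j=-\sum_{l>j}H_l$ extends this property up to $\arg\tau<(j+1)\pi$. Then $H_j=0$ by Watson's theorem. So all the $H_j$ vanish.

For even $d$, Lemma~\ref{lempar} shows that the data are symmetric and that $(1+\sigma)W_j=1$ for every odd $j\le d-1$. This proves (2). It also gives $W_1=W_3\notin\{0,1\}$ when $d\ge4$. For odd $d$ we get $W_1=1$ and $W_2=0$. Both outcomes exclude the weights described in (3).
\end{proof}

For example, take $\sum_{n\ge1}\big(\frac{-4}n\big)e^{-tn^4}$. Its asymptotic series is Borel summable along $t>0$, with sum $\gS_1\ti\Th=\gS_2\ti\Th$. The function is not this sum: it is $\frac12(\gS_0+\gS_3)\ti\Th$.

\section{Borel transform, alien derivatives and Bridge Equation}\label{secalien}

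Let $\gB$ be the formal Borel transform, $\gB z^{-p}=\xi^{p-1}/\Gamma(p)$. Multiplication by a power of $z$ preserves resurgence and commutes with the alien derivations $\Delta_\omega$ \cite{Eca,MS}, so we may work with $z^{-\nu-2}\ti\Th$.

For $m\ne0$, let $\ti I_m$ be defined like $\ti G_\pm$, with $e^{u_mx}$ in place of $E_\pm$ and $\pm$ the sign of~$m$. Put $\Phi_m(y)=y^d-u_my$, and let $y_m(\xi)$ be the inverse of $\Phi_m$ near~$0$. The expression $zy^d-z^{-s}Q(zy)$ is a polynomial in $y$ and $1/z$. So we can write
\[
\exp\big(zy^d-z^{-s}Q(zy)\big)=\sum_{l\ge0}b_l(y)z^{-l},\qquad
\mathcal E(y,\zeta)=\sum_{l\ge0}b_l(y)\frac{\zeta^l}{l!}.
\]
Cauchy's inequality gives $|b_l(y)|\le Ce^{C|y|^s}$. Hence $\mathcal E$ is entire and $|\mathcal E(y,\zeta)|\le Ce^{C|y|^s+|\zeta|}$. We claim that
\begin{equation}\label{eqBorel}
\gB\big(z^{-\nu-2}\ti I_m\big)(\xi)=\int_0^{y_m(\xi)}y^\nu\,\mathcal E\big(y,\xi-\Phi_m(y)\big)\,\dd y .
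\end{equation}

To see this, take $\RE\nu>0$, $\arg t=\mp d\pi/2$ and $|z|$ large. The substitution $x=zy$ gives
\[
z^{-\nu-2}\int_0^{\pm i\infty}x^\nu e^{-tQ(x)+u_mx}\dd x=\sum_lz^{-l-1}\int y^\nu b_l(y)e^{-z\Phi_m(y)}\dd y,
\]
along a ray that $\Phi_m$ maps bijectively onto the ray $z\xi>0$. We have
\[
z^{-l-1}e^{-z\Phi}=\int_\Phi^\infty e^{-z\xi}\,\frac{(\xi-\Phi)^l}{l!}\,\dd\xi .
\]
By Fubini's theorem, the sum over $l$ is therefore the Laplace transform of the right-hand side of \eqref{eqBorel}. Comparing asymptotic expansions proves the claim. It extends to $\nu\notin\Z_{<0}$ by analytic continuation. At $\nu\in\Z_{<0}$, the residue of $\ti I_m$ with respect to $\nu$ is a convergent series. So \eqref{eqBorel} still holds there, up to a function holomorphic on the whole Riemann surface of the logarithm, which plays no role below.

\begin{thm}\label{thmalien}
The series $\ti\Th$ is resurgent in $z$. Its Borel transform continues along every path that avoids $0$ and the points
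\[
\omega_{m,j}=\rho_m\,e^{i\theta_j/s}\qquad(m\ge1,\ j\in\Z).
\]
With $\ti A_{\pm m}$ the saddle point series \eqref{eqsaddle} attached to $\theta_j$, we have
\begin{equation}\label{eqbridge}
\Delta_{\omega_{m,j}}\ti\Th=M^{-1/2}\sum_{\pm\ \text{active at }j}\hat f(\pm m)\,\ti A_{\pm m}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eqdisc}, the critical values of $\Phi_{\pm m}$ are the $\omega_{m,j}$ for which $\pm$ is active at~$j$. No branch of $y_{\pm m}$ vanishes at a point $\xi\ne0$. So \eqref{eqBorel} continues along every path that avoids $0$ and these critical values.

Next, remove the first $N$ terms from $E_\pm$. What remains is $O(e^{-2\pi Nr/M})$ at $x=\pm ir$, $r\ge1$. As in \eqref{eqGev}, the series $\ti\Th-\sum_{0<|m|\le N}c_m\ti I_m$ is then an entire function of $t$ plus a series with coefficients $O(C^kk!^sN^{-dk})$, where $C$ does not depend on~$N$. Its Borel transform converges for $|\xi|<cN^{d/s}$. Since $N$ is arbitrary, the continuation statement follows, and $\Delta_\omega\ti\Th=\sum_mc_m\Delta_\omega\ti I_m$ for every $\omega$.

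Let $\omega$ be a critical value of $\Phi_m$. It is the only one on its ray. The function \eqref{eqBorel} is holomorphic in $(\xi-\omega)^{1/2}$ near $\omega$, and it has at most exponential growth. Hence $e^{-\omega z}\Delta_\omega\ti I_m$ is the expansion of the difference of the two lateral sums of $\ti I_m$. This difference is $A_m$, by the computation that gave \eqref{eqjump}, with $e^{u_mx}$ in place of $E_\pm$.
\end{proof}

For $P=x^2/2M$ and $\nu=0$, the right-hand side of \eqref{eqbridge} with $j=1$ is $(\hat f(m)-\hat f(-m))(\tau/i)^{-1/2}$, as in \cite[\S6]{HLSS}.

\section{The modular group in degree at least three}

For $P=x^2/2M$ and $\nu\in\{0,1\}$, the dual series are partial theta series in $-1/\tau$, and quantum modularity follows \cite{HLSS}. We now assume $d\ge3$ and show that there is no relation of this kind.

\subsection*{The holomorphic obstruction}

The next statement covers all weights, all multipliers and the vector-valued case.

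\begin{thm}\label{thmhol}
Let $d\ge3$. Let $f_1,\dots,f_r$ be periodic, let $\ga_1,\dots,\ga_r\in\SL(2,\R)$ not fix $\infty$, and let $J_1,\dots,J_r$ be holomorphic near an open interval $I\subset\R$. Then
\[
\Th(\tau;f)-\sum_{l=1}^rJ_l(\tau)\,\Th(\ga_l\tau;f_l)
\]
has no analytic continuation through $I$.
\end{thm}

\begin{proof}
Suppose that it has one. Take $\chi\in C_c^\infty(I)$ with $\int\chi=1$, supported away from the poles of the $\ga_l$. Apart from finitely many terms, each series is obtained by applying a differential operator to a series that converges uniformly up to the boundary. So it has a distributional boundary value, which can be computed termwise. Pair the boundary values with $\chi(x)\ex(-P(n)x)$. The total decays faster than any power of~$n$.

For large $n$ and $k\ne n$, we have $|P(k)-P(n)|\ge c\max(k,n)^{s}$. So $\Th(\,\cdot\,;f)$ contributes $n^\nu f(n)+O(n^{-\infty})$. The other series contribute
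\[
\sum_kk^\nu f_l(k)\int\chi(x)J_l(x)\,\ex\big(P(k)\ga_l(x)-P(n)x\big)\,\dd x .
\]
If $k/n\notin[1/C,C]$, integration by parts shows that the integral is $O(\max(k,n)^{-\infty})$. For the remaining $O(n)$ values of $k$, the second derivative of the phase has modulus at least $cn^d$, because $\ga_l''$ does not vanish. Van der Corput's lemma bounds each of these integrals by $O(n^{-d/2})$. Hence $f(n)=O(n^{1-d/2})$, which is impossible for a non-zero periodic function.
\end{proof}

\subsection*{The boundary function}

Let $P\in\Q[x]$ and $\RE\nu\ge0$, and put
\[
\Th\nt(\al)=L(-\nu,f_\al)\qquad(\al\in\Q).
\]
By Theorem~\ref{thmsum} and Remark~\ref{remrat}, this is the non-tangential limit of $\Th$ at $\al$ whenever $f_\al$ has mean value zero. In \cite{HLSS}, the quadratic boundary function is shown to be quantum modular on a union of orbits of a congruence subgroup. Theorem~\ref{thmhol} does not exclude such a property, which involves only values at rational points. The next theorem does.

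\begin{thm}\label{thmbd}
Let $d\ge3$, $P\in\Q[x]$ and $\RE\nu\ge0$, and suppose that $\ti\Th$ diverges. Let $\ga\in\SL(2,\Z)$ not fix $\infty$, let $I$ be an open interval, and let $\mathcal O\subset\Q\cup\{\infty\}$ be an orbit of a congruence subgroup. Then there is $\delta>0$ such that, for infinitely many $\al\in I\cap\mathcal O$,
\[
|\Th\nt(\al)|\ \ge\ \exp\Big(\frac{\delta\log q}{\log\log q}\Big)\,\big(1+|\Th\nt(\ga\al)|\big),
\]
where $q$ is the denominator of $\al$. In particular, $\Th\nt(\al)-J(\al)\Th\nt(\ga\al)$ is unbounded on $I\cap\mathcal O$ for every bounded function $J$.
\end{thm}

We use Weil's bound for polynomial exponential sums and Linnik's theorem that every reduced class modulo $n$ contains a prime at most $n^{O(1)}$ \cite{IK}. We also use Bombieri's bound \cite{Bom,CS}: for a large prime $\ell$, if a linear form $\psi$ over $\mathbb F_\ell$ is non-constant on every absolutely irreducible component of a plane curve of degree at most $d$, then the sum of $\ex(\psi/\ell)$ over the $\mathbb F_\ell$-points of the curve is $O_d(\ell^{1/2})$.

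\begin{proof}
We construct many $\al$ whose denominators have numerous square factors that make $\Th\nt(\al)$ large, while most of the $\ga\al$ have ordinary denominators. Implied constants may depend on all the data of the statement.

Fix a reduced fraction $\al_0=a_0/q_0\in\mathcal O$. Choose a multiple $K$ of $q_0$ such that the subgroup contains $\Gamma(K)$, the polynomial $\Pi=KP$ lies in $\Z[x]$, and $f$, $f_{\al_0}$ are $K$-periodic. Write $2b=U/V$ with $U\in\Z$, $V\in\Z_{>0}$. Put $\epsilon=1$ if $P(2b-x)=P(x)$, and $\epsilon=0$ otherwise. Call a prime \emph{good} if it divides neither $KV\,d!$ nor the leading coefficient of~$\Pi$. Set
\[
T_n(a,m)=\frac1n\sum_{x\bmod n}\ex\Big(\frac{a\Pi(x)-mx}n\Big).
\]
Splitting $x$ into classes modulo a prime $p$ gives
\begin{equation}\label{eqp2}
T_{p^2}(a,m)=\frac1p\sum_{\substack{x\bmod p\\a\Pi'(x)\equiv m\ (p)}}\ex\Big(\frac{a\Pi(x)-mx}{p^2}\Big).
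\end{equation}
Together with Weil's bound, this shows that
\begin{equation}\label{eqWeil}
|T_{p^r}(a,m)|\le(d-1)p^{-r/2}\qquad(p\text{ good},\ p\nmid a,\ r=1,2).
\end{equation}

\smallskip\noindent\emph{Step 1: a Fourier formula and an upper bound.}
Let $N$ be a period of $g=f_\al$, and let $c_m(g)$ be its Fourier coefficients for that period. Then
\[
L(-\nu,g)=c_0(g)\zeta(-\nu)+\sum_{0<m<N}c_m(g)\operatorname{Li}_{-\nu}(\ex(m/N)).
\]
We have $\operatorname{Li}_{-\nu}(\ex(x))=\Gamma(\nu+1)(-2\pi ix)^{-\nu-1}+O(1)$ for $0<|x|\le\frac12$. Also $\sum_{m\bmod N}|c_m(g)|\ll N^{1/2}$ by Parseval's identity. Hence
\begin{equation}\label{eqFour}
\Th\nt(\al)=N^{\nu'+1}\sum_{0<|m|<N/2}w_m\,c_m(g)+O(N^{1/2}),\qquad w_m\ll1/|m| ,
\end{equation}
with $\nu'=\RE\nu$ and $w_m=N^{-\nu'-1}\Gamma(\nu+1)(-2\pi im/N)^{-\nu-1}$. Note that $w_{-m}=-e^{-i\pi\nu}w_m$ for $m>0$.

We modify this in the \emph{degenerate case}, where $\epsilon=1$, $2b\in\Z$ and $f(2b-\cdot\,)=e^{i\pi\nu}f$. In that case $\nu$ is an integer, and $\nu b\ne0$ by Theorem~\ref{thmpar}(1). Every $g=f_\al$ has the same symmetry as $f$, so $c_{-m}(g)=e^{i\pi\nu}\ex(2bm/N)c_m(g)$. Pairing $m$ with $-m$ produces a factor $1-\ex(2bm/N)$. Thus \eqref{eqFour} holds with $\nu'=\nu-1\ge0$ and new weights $w_m$ that vanish for $m<0$. In both cases, $|w_m|\gg1$ for fixed $m>0$ and large~$N$.

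Let $\al'$ have denominator $q'$, and take $N=Kq'$. Let $q'_3$ be the product of the prime powers $p^r\,\|\,q'$ with $r\ge3$, and let $D(q')$ be the number of divisors of~$q'$. Factor $c_m(f_{\al'})$ by the Chinese remainder theorem. Use \eqref{eqWeil} at the good primes of exponent at most $2$, and the trivial bound on the remaining modulus, which is $O(q'_3)$. Then \eqref{eqFour} gives
\begin{equation}\label{equp}
|\Th\nt(\al')|\ll q'^{\,\nu'+1/2}\,q_3'^{\,1/2}D(q')^d\log(2q').
\end{equation}

From now on, $c_m$ denotes the Fourier coefficients of $f_{\al_0}$ for the period~$K$. We fix $m_0\ge1$ such that, for large $N$,
\begin{equation}\label{eqX}
X=w_{m_0}c_{m_0}+\epsilon\,\ex(-2bm_0/K)\,w_{-m_0}c_{-m_0}\quad\text{satisfies}\quad|X|\gg1 .
\end{equation}
In the degenerate case, any $m_0$ with $c_{m_0}\ne0$ will do. Otherwise, failure for every $m_0$ would mean that $c_m=\epsilon\, e^{-i\pi\nu}\ex(-2bm/K)c_{-m}$ for all $m\ge1$. As in Lemma~\ref{lempar}, this implies the degenerate case.

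\smallskip\noindent\emph{Step 2: the choice of rationals.}
Fix an integer $v\ne0$ such that $\Pi'-v$ has simple roots. By Chebotarev's theorem, the primes modulo which $\Pi'-v$ has $d-1$ distinct roots have positive density. Let $p_1,\dots,p_k$ be the first $k$ of them that are good and do not divide $vm_0$. We let $k\to\infty$ and put
\[
B=(p_1\cdots p_k)^2,\qquad a_1=\sum_{j}B/p_j^2,\qquad \eta=\max_{(m,B)=1}|T_B(a_1,m)| .
\]
Then $\log B\ll k\log k$. For $p=p_j$, formula \eqref{eqp2} shows that the mean of $|T_{p^2}(1,m)|^2$ over $m\equiv v\ (p)$ is $(d-1)p^{-2}\ge2p^{-2}$. This is where we need $d\ge3$. By the Chinese remainder theorem, $T_B(a_1,m)$ is the product of the $T_{p_j^2}(1,\cdot\,)$ at fixed unit multiples of~$m$. Using \eqref{eqWeil} at the primes that divide $m$, we get
\begin{equation}\label{eqeta}
\eta\ge2^{k/2}B^{-1/2},\qquad |T_B(a_1,m)|\le\eta\,d^{\,\#\{j\,:\,p_j\mid m\}}\quad\text{for all }m.
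\end{equation}

Let $m_1$ be a residue prime to $B$ at which $\eta$ is attained. Choose a prime $\ell$ with
\[
B\ell\equiv1\ (KV),\qquad K\ell\, m_1\equiv m_0\ (B),\qquad B^d\le\ell\le B^{O(1)} .
\]
The congruences define a reduced class $\ell_0$ modulo $KVB$, with $0<\ell_0<KVB$. So it suffices to apply Linnik's theorem to $\ell_0+KVB^d$ modulo $KVB^{d+1}$. Put
\[
R=B\ell,\qquad N=KR,\qquad \al(a)=\al_0+K\Big(\frac{a_1}B+\frac a\ell\Big)\quad(a\in\Z).
\]
If $\ell\nmid a$, the reduced fraction $\al(a)$ has denominator $q_0R$. Its numerator and denominator are congruent to $a_0$ and $q_0$ modulo $K$, so $\al(a)\in\mathcal O$. Writing a bar over an integer for its inverse to the relevant modulus, the sum in \eqref{eqFour} at $\al(a)$ is
\[
Z(a)=\sum_{0<|m|<N/2}w_m\,c_m\,T_B(a_1,m\ov{K\ell})\,T_\ell(a,m\ov{KB}).
\]
By \eqref{eqWeil} and \eqref{eqeta},
\begin{equation}\label{eqZ}
|Z(a)|\ll\eta\,\ell^{-1/2}\prod_{p\le N}\Big(1+\frac d{p-1}\Big)\ll\eta\,\ell^{-1/2}(\log\ell)^d\qquad(\ell\nmid a).
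\end{equation}

\smallskip\noindent\emph{Step 3: a correlation.}
Take a non-zero $\chi\ge0$ in $C_c^\infty(I)$, supported away from the pole of $\ga$. We claim that
\begin{equation}\label{eqcorr}
\Lambda=\sum_{a\in\Z}\chi(\al(a))\,Z(a)\,T_\ell(-a,-m_0\ov{KB})\quad\text{satisfies}\quad|\Lambda|\gg\eta .
\end{equation}
Periodising $\chi$ gives $\sum_j\chi(\al(a+j\ell))=\sum_{h\in\Z}\chi_h\ex(ha/\ell)$, where $\chi_0=K^{-1}\int\chi$ and $\chi_h\ll(1+|h|)^{-2}$. Summing over $a$ modulo $\ell$, we find
\begin{gather*}
\Lambda=\sum_h\chi_h\sum_mw_mc_m\,T_B(a_1,m\ov{K\ell})\,Y(m,h),\\
Y(m,h)=\frac1\ell\sum_{\substack{x,y\bmod\ell\\ \Pi(y)-\Pi(x)\equiv h}}\ex\Big(\frac{\ov{KB}(m_0y-mx)}\ell\Big).
\end{gather*}
We always have $|Y(m,h)|\le d$. Bombieri's bound gives $Y(m,h)\ll\ell^{-1/2}$, unless the curve contains a line $y=\la x+\mu$ with $\la\equiv m/m_0$.

If it contains such a line, comparing leading coefficients gives $\la^d=1$. Moreover $h\equiv0$. Indeed, if $\la\ne1$ the map $x\mapsto\la x+\mu$ has a fixed point, and if $\la=1$ the coefficient of $x^{d-1}$ gives $\mu=0$. The non-zero multiples $h$ of $\ell$ contribute $O(\ell^{-2}\log\ell)$ to~$\Lambda$. The integers $m\ne\pm m_0$ with $m^d\equiv m_0^d\ (\ell)$ lie in at most $d$ classes and satisfy $|m|\gg\ell^{1/d}$. They contribute $O(\ell^{-1/d})$.

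There remain $h=0$ and $m=\pm m_0$. We separate the line and apply Bombieri's bound to the other components. The diagonal gives $Y(m_0,0)=1+O(\ell^{-1/2})$, and $T_B(a_1,m_0\ov{K\ell})=T_B(a_1,m_1)$. For $m=-m_0$, the only possible line is $y=2b-x$. For large $\ell$ it lies on the curve exactly when $\epsilon=1$. In that case
\begin{align*}
Y(-m_0,0)&=\ex\big(Um_0\ov{KVB}/\ell\big)+O(\ell^{-1/2}),\\
T_B(a_1,-m_1)&=\ex\big(Um_0\ov{KV\ell}/B\big)\,T_B(a_1,m_1),
\end{align*}
the second by the substitution $x\mapsto2b-x$. Since $R\equiv1\ (KV)$, we have
\[
\frac{\ov{KVB}}\ell+\frac{\ov{KV\ell}}B\equiv\frac1{KVR}-\frac1{KV}\pmod 1 .
\]
So the product of the two phases is $\ex(-2bm_0/K)+O(1/R)$. Altogether,
\[
\Lambda=\chi_0\,T_B(a_1,m_1)\,X+O(\ell^{-1/d}\log\ell).
\]
The error is $O(B^{-1}\log B)=o(\eta)$, so \eqref{eqcorr} follows from \eqref{eqX}.

\smallskip\noindent\emph{Step 4: discarding bad denominators.}
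The terms of $\Lambda$ with $\ell\mid a$ vanish. The others come from an interval of $O(\ell)$ integers $a$. By \eqref{eqWeil} and \eqref{eqZ}, each of them is $O(\eta\,\ell^{-1}(\log\ell)^d)$.

For these $a$, the denominator $q'$ of $\ga\al(a)$ satisfies $q'\asymp R\le\ell^{4/3}$. It is the absolute value of an affine function of $a$ with slope $\ga_{21}Kq_0B$, where $\ga_{21}\neq0$ is the lower left entry of~$\ga$. The numerator of $\al(a)$ is prime to $B$, so $(q',B)$ divides $\ga_{21}$. Any given integer $n$ therefore divides $q'$ for $O(\ell/n+1)$ values of~$a$.

Let $L=(\log\ell)^{3d}$. There are $O(x^{1/3})$ cube-full integers up to $x$. Hence $q_3'>L$ for $O(\ell L^{-2/3}+\ell^{4/9})$ values of~$a$. Counting divisors up to $\sqrt{q'}$ gives $\sum_aD(q')\ll\ell\log\ell$. Hence $D(q')>L$ for $O(\ell L^{-1}\log\ell)$ values of~$a$. All these values together contribute $o(\eta)$ to~$\Lambda$.

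By \eqref{eqcorr} and \eqref{eqWeil}, there is thus an $a$ with $\al(a)\in I\cap\mathcal O$, $q_3'\le L$, $D(q')\le L$ and
\[
|Z(a)|\gg\eta\,\ell^{-1/2}\ge2^{k/2}R^{-1/2}.
\]
For $\al=\al(a)$, formulas \eqref{eqFour} and \eqref{equp} give
\[
|\Th\nt(\al)|\gg2^{k/2}R^{\nu'+1/2},\qquad 1+|\Th\nt(\ga\al)|\ll R^{\nu'+1/2}(\log R)^{O(1)} .
\]
Finally, $k\le\log R\ll k\log k$, so $k\gg\log R/\log\log R$. Since $q=q_0R$, the theorem follows.
\end{proof}

\begin{rem}
The divergence hypothesis is necessary, because $\Th\nt$ is bounded when the data are symmetric with $\sigma=-1$. If $\nu\ge1$, it vanishes by \eqref{eqHur}. If $\nu=0$, then $g=f_\al$ satisfies $g(-n)=g(n+2b)$, and boundedness follows from
\[
L(0,g)+L(0,g(-\,\cdot\,))=-g(0),\qquad L(0,g(\,\cdot+1))=L(0,g)-g(1)+c_0(g).
\]
Some lower bound on $\RE\nu$ is also necessary, since $\Th$ is continuous up to $\R$ when $\RE\nu<-1$. The range $-1\le\RE\nu<0$ is covered by Theorem~\ref{thmhol}, but we have not treated the boundary function there.
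\end{rem}

\end{document}
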